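\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Soliton resolution near the ground state]{Soliton resolution near the ground state\\ for the energy-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

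\begin{abstract}
X.~Li, C.~Liu and G.~Xu classified the radial solutions of the focusing energy-critical Hartree equation with energy slightly above that of the ground state, except for the solutions trapped near the ground states. We describe the trapped solutions. More generally, we show that a solution which stays close to one ground state plus a free wave of any size resolves into a modulated ground state and radiation. No symmetry is assumed for $d\ge7$, and the solution is assumed even for $d=5,6$. These solutions are global if $d\ge 6$, and their scale and velocity converge if $d\ge7$. For $d=5$ we construct trapped solutions that blow up in finite time. The key steps are the absence of embedded eigenvalues for the nonlocal linearized operator, proved by counting sign changes, and a multiscale integration of the modulation equations.
\end{abstract}

\maketitle

\section{Introduction}

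We study the focusing energy-critical Hartree equation
\begin{equation}\label{H}
i\partial_tu+\Delta u+F(u)=0,\qquad F(u):=(|x|^{-4}*|u|^2)u,\qquad (t,x)\in\R\times\R^d,\quad d\ge5 .
\end{equation}
Each $u_0\in\dot H^1(\R^d)$ gives a unique solution on a maximal interval $(-T_-,T_+)$, and the energy
\[
E(u)=\frac12\int|\nabla u|^2-\frac14\int(|x|^{-4}*|u|^2)|u|^2
\]
is constant along it \cite{MXZ}. Put $D=\frac{d-2}2$. The ground state is the stationary solution
\[
W=c_d(1+|x|^2)^{-D},\qquad V:=|x|^{-4}*W^2=d(d-2)(1+|x|^2)^{-2}.
\]
Phase rotation, scaling, translation and Galilean boosts act by
\[
G_pf(x)=e^{i\theta+i\xi\cdot(x-y)}\lambda^{-D}f\Big(\frac{x-y}\lambda\Big),\qquad p=(\theta,\lambda,y,\xi).
\]
We work in one of two settings.
\begin{enumerate}
\item[(E)] $d\ge5$, all functions are even in $x$ (for example radial), and $y=\xi=0$.
\item[(G)] $d\ge7$, and there is no symmetry assumption.
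\end{enumerate}
Let $\cW=\{G_pW:\xi=0\}$, and let $d_\cW$ be the distance to $\cW$ in $\dot H^1$.

Below the energy of $W$, the dichotomy between scattering and blow-up was proved by C.~Miao, G.~Xu and L.~Zhao \cite{MXZ} and by D.~Li, C.~Miao and X.~Zhang \cite{LMZ}. The radial solutions with $E(u)=E(W)$ were classified in \cite{MWX,LLTX}. Following K.~Nakanishi and W.~Schlag \cite{NS} and K.~Nakanishi and T.~Roy \cite{NR}, X.~Li, C.~Liu and G.~Xu went above this threshold. Their result, stated for the complex conjugate of \eqref{H}, contains the following.

\begin{theorem}[\cite{LLX}]\label{old}
Let $d\ge5$ and let $\epsilon>0$ be small. A solution with radial data in $H^1$ and $E(u)<E(W)+\epsilon^2$ scatters, or blows up in finite time away from $\cW$, or satisfies $d_\cW(u(t))\le C\epsilon$ for all $t$ close to $T_+$.
\end{theorem}

The third alternative is left open there. Since $\cW$ is invariant under scaling, it does not even tell whether $T_+$ is finite. For the subcritical equation of \cite{NS}, trapped solutions scatter to a soliton. The corresponding statement for \eqref{H} is the first case of the soliton resolution conjecture, which is recorded as open for this equation in \cite{JLX}. It is our main result.

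\begin{theorem}\label{main}
In either setting there is $\delta_*=\delta_*(d)>0$ with the following property. Let $u$ solve \eqref{H}, and suppose that for some $\varphi\in\dot H^1$
\begin{equation}\label{hyp}
\limsup_{t\to T_+}\,d_\cW\big(u(t)-e^{it\Delta}\varphi\big)<\delta_* .
\end{equation}
Then there are $u_+\in\dot H^1$ and a $C^1$ path $p(t)$ such that
\begin{equation}\label{res}
\lim_{t\to T_+}\|u(t)-G_{p(t)}W-e^{it\Delta}u_+\|_{\dot H^1}=0 .
\end{equation}
\begin{enumerate}
\item[(a)] If $d=5$, then $\lambda(t)=o(\sqrt{T_+-t})$ when $T_+<\infty$, and $\lambda(t)=o(\sqrt t)$ when $T_+=\infty$.
\item[(b)] If $d=6$, then $T_+=\infty$ and $|\log\lambda(t)|+|\theta(t)|=o(\log t)$.
\item[(c)] If $d\ge7$, then $T_+=\infty$, $\lambda(t)\to\lambda_\infty\in(0,\infty)$, $\xi(t)\to\xi_\infty$ and $y(t)/t\to2\xi_\infty$. In setting {\rm(E)}, $\theta(t)$ converges too, so $u$ scatters to a fixed ground state.
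\end{enumerate}
\end{theorem}

Taking $\varphi=0$ completes Theorem \ref{old}. Since $\varphi$ may be arbitrarily large, we also see that for $d\ge6$ no solution in these settings, of any energy, blows up in finite time by concentrating one ground state. The restriction on the dimension is sharp.

\begin{theorem}\label{blow}
Let $d=5$ and $\epsilon>0$. There is a radial $H^1$ solution with $T_+<\infty$, $E(u)<E(W)+\epsilon^2$ and $d_\cW(u(t))\le\epsilon$ on $[0,T_+)$, such that
\[
u(t)-G_{(\theta(t),\lambda(t))}W\to u^*\ \text{ in }\dot H^1\ \text{ as }t\to T_+,\qquad \lambda(t)\simeq(T_+-t)^2,
\]
for some $u^*\in C_c^\infty$.
\end{theorem}

Our estimates also reveal an effect of the nonlocal nonlinearity on two bubbles. The potential of the larger bubble forces the smaller one to rotate.

\begin{theorem}\label{two}
Let $d\ge7$. Let $u_n$ be even solutions on $[0,1]$, and let $\theta_n,\lambda_n$ be continuous functions with
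\[
\sup_{0\le t\le1}\big(\lambda_n(t)+\|u_n(t)-W-G_{(\theta_n(t),\lambda_n(t))}W\|_{\dot H^1}\big)\to0 .
\]
Then $\lambda_n(t)/\lambda_n(0)\to1$ and $\theta_n(t)-\theta_n(0)\to d(d-2)t$, uniformly on $[0,1]$.
\end{theorem}

\begin{remark}
We comment on the statements and on related work.
\begin{enumerate}
\item We do not remove the evenness assumption for $d=5,6$, and we do not decide whether $\lambda$ converges for $d=6$. Blow-up with several bubbles is not excluded.

\item No spectral hypothesis is made. For local nonlinearities, embedded eigenvalues were excluded by C.~Collot, P.~Germain and E.~Pacherie \cite{CGP} in one dimension, and by T.~Kim \cite{K1} for powers up to the critical one. Kim used this in \cite{K2} to construct smooth type II blow-up for the quintic equation in $\R^3$. Our linearized operator is nonlocal. We transfer it to the sphere as in \cite{FL,LLTX}, where the eigenvalue problem becomes a recurrence of order eight. We then count sign changes, in the spirit of the oscillation theory of two-term differential equations \cite{El}.

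\item Asymptotic stability on a center-stable manifold for the cubic Schr\"odinger equation in $\R^3$ is due to W.~Schlag \cite{Sc} and M.~Beceanu \cite{Be}. From \cite{Be} we take the idea of treating slow modulation as a perturbation of a space-time operator. A normal form for the scale was used for equivariant Schr\"odinger maps by S.~Gustafson, K.~Nakanishi and T.-P.~Tsai \cite{GNT}. Measuring the parameters with half a time derivative follows I.~Bejenaru, M.~Pillai and D.~Tataru \cite{BPT}. Part (c) is a dispersive counterpart of the theorem of C.~Collot, F.~Merle and P.~Rapha\"el \cite{CMR} for the heat equation. In Theorem \ref{blow} the concentration is driven by a prescribed $u^*$, as in the work of J.~Jendrej \cite{Je} on the wave equation.

\item Theorem \ref{two} is incompatible with the two-bubble asymptotics with fixed relative phase stated in \cite[Theorem 1]{JLX}. The discrepancy comes from the term $\frac12\int V|G_{(\theta,\lambda)}W|^2\simeq\lambda^2$ of the interaction energy, which exceeds the remainder allowed in \cite[Lemma 2.5]{JLX}.
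\end{enumerate}
\end{remark}

Section \ref{s2} fixes the notation. Section \ref{s3} sets up the modulation and states three key propositions, which are proved in Sections \ref{s4}--\ref{s6}. Theorems \ref{main}, \ref{blow} and \ref{two} are proved in Sections \ref{s7}, \ref{s8} and \ref{s9}.

\section{Notation}\label{s2}

We write $\la f,g\ra=\Re\int f\bar g$, $\la x\ra=(1+|x|^2)^{1/2}$, $\Lambda=D+x\cdot\nabla$, $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$. Lorentz spaces are denoted by $L^{q,r}$, and $\|f\|_*:=\|f\|_{L^{2d/(d-4),2}}$. We complete $C_c^\infty$ in the norms
\[
\|f\|_X=\|\nabla f\|_{L^{2^*,2}},\quad \|f\|_{X^\sharp}=\|\nabla f\|_{L^{2_*,2}},\quad
\|f\|_\cH=\|\la x\ra^{-\frac54}\nabla f\|_2,\quad\|f\|_{\cH^\sharp}=\|\la x\ra^{\frac54}\nabla f\|_2 .
\]
For $d\ge5$, the inequalities of H\"older, Hardy and Sobolev give
\[
\begin{gathered}
\||x|^{-2}f\|_2\lesssim\|f\|_*\lesssim\|f\|_X,\qquad \|f\|_2\lesssim\|f\|_{X^\sharp}\lesssim\|f\|_{\cH^\sharp},\\
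\|\la x\ra^{-\frac94}f\|_2\lesssim\|f\|_\cH\lesssim\min(\|f\|_X,\|f\|_{\dot H^1}).
\end{gathered}
\]
We use the endpoint Strichartz estimate in its Lorentz form \cite{KT}:
\begin{equation}\label{str}
\|v\|_{L^\infty\dot H^1\cap L^2X}\lesssim\|v(t_0)\|_{\dot H^1}+\|\partial_tv-i\Delta v\|_{L^2X^\sharp+L^1\dot H^1}.
\end{equation}

\begin{lemma}\label{multi}
For any $j\in\{1,2,3\}$,
\begin{equation}\label{tri}
\|(|x|^{-4}*(f_1f_2))f_3\|_{X^\sharp}\lesssim\|f_j\|_X\prod_{k\ne j}\|f_k\|_{\dot H^1}.
\end{equation}
Let $\mathcal B(f,g)=\int(|x|^{-4}*|f|)|g|$. Then
\begin{equation}\label{quad}
\begin{aligned}
\mathcal B(W^2,f_1f_2)+\mathcal B(Wf_1,Wf_2)&\lesssim\|f_1\|_*\|f_2\|_*&&(d\ge5),\\
\mathcal B(Wf_1,f_2f_3)&\lesssim\|f_1\|_*\|f_2\|_*\|f_3\|_{2^*}&&(d\ge6),\\
\mathcal B(Wf_3,f_1f_2)&\lesssim\|f_1\|_*\|f_2\|_*\|f_3\|_{2^*}&&(d\ge7).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
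Distribute the derivative in \eqref{tri}. Each factor then lies in $L^q$ with $\frac1q=\frac12-\frac ad$. The three numbers $a$ add up to $3$, and the first two add up to $1$, $2$ or $3$. So the H\"older and Hardy--Littlewood--Sobolev inequalities apply.

For \eqref{quad}, use the same inequalities in Lorentz spaces, together with $|x|^{-4}*L^1\subset L^{d/4,\infty}$. The three lines use $W\in L^2$, $W\in L^{2_*,\infty}$ and $W\in L^{2_*}$, respectively.
\end{proof}

In the same way, $\|F(u)\|_{L^2X^\sharp}\lesssim\|\nabla u\|^3_{L^6L^{6d/(3d-2)}}$. Hence a solution exists as long as this norm of its free evolution is below an absolute constant, and it lies in $L^2_{\rm loc}X$. In particular there is $\delta_0(d)>0$ such that
\begin{equation}\label{lt}
T_+<\infty\quad\Longrightarrow\quad\liminf_{t\to T_+}\operatorname{dist}_{\dot H^1}(u(t),K)\ge\delta_0\quad\text{for every compact }K\subset\dot H^1 .
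\end{equation}

Put $\cK h=W(|x|^{-4}*(Wh))$, $L_-=-\Delta-V$ and $L_+=L_--2\cK$. The linearized operator is
\[
\cL h=-\Delta h-F'(W)h=L_+\Re h+iL_-\Im h .
\]
Its kernel in $\dot H^1$ is spanned by $iW$, $\Lambda W$ and the $\partial_jW$; see \cite{LLTX} or \eqref{kap} below. Also $i\cL(ix_jW)=2\partial_jW$ and $\la\Lambda W,W\ra=-\|W\|_2^2$.

Since $\la x\ra^{9/4}(W+|\nabla W|)\in L^{2d/(d-4)}$, and $|x|^{-4}*$ maps $L^{d/(d-2)}$ to $L^{d/2}$, we have
\begin{equation}\label{pot}
\|\la x\ra^{\frac74}F'(W)h\|_2\lesssim\|\la x\ra^{-\frac94}h\|_2,\qquad\|F'(W)h\|_{\cH^\sharp}\lesssim\|h\|_\cH .
\end{equation}
For the same reason, $F'(e^{i\beta\cdot x}W)\to F'(W)$ in the operator norm $\cH\to\cH^\sharp$ as $\beta\to0$. The form $\la\cL h,f\ra$ is bounded on $\cH\times\cH^\sharp$, and $\ker\cL\subset\cH^\sharp$.

\section{The key propositions}\label{s3}

\subsection{Orthogonal decomposition}
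Let $\cD_k$ run through $i$ and $-\Lambda$ in setting (E), and through $i$, $-\Lambda$, $-\partial_j$, $ix_j$ in setting (G). Put $Y_k=\cD_kW$. These functions lie in $\cH^\sharp$.

Fix $Z_k$ with $\la Y_l,Z_k\ra=\delta_{kl}$. For the boosts $\cD_k=ix_j$ we take $Z_k=-2\|W\|_2^{-2}\,i\partial_jW$. The other $Z_k$ are taken in $C_c^\infty$, and radial for the phase and the scale. Given a compact neighborhood $\mathcal O$ of $p=(0,1,0,0)$, let
\[
[f]=\sup_{p\in\mathcal O}\sum_{k,l}\big(|\la G_p^{-1}f,Z_k\ra|+|\la\cD_lG_p^{-1}f,Z_k\ra|\big).
\]
The test functions here form a compact subset of $L^{2_*}$. So $[f]\lesssim\|f\|_{\dot H^1}$, and $[f_n]\to0$ whenever $f_n\rightharpoonup0$ in $\dot H^1$.

For a path $p(t)$ we write
\[
G=G_{p(t)},\qquad g=G_{(\theta,\lambda,y,0)},\qquad\beta=\lambda\xi,\qquad d\tau=\lambda^{-2}dt,
\]
so that $G=ge^{i\beta\cdot x}$. For a remainder $v$ we put $\hat v=G^{-1}v$ and $h=g^{-1}v$. Note that $\|h\|_X=\lambda\|v\|_X$, and hence $\|h\|_{L^2(d\tau;X)}=\|v\|_{L^2(dt;X)}$.

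\begin{lemma}\label{dec}
Let $U\in C(I;\dot H^1)\cap C^1(I;\dot H^{-1})$. Suppose that $[g_0(t)^{-1}U(t)-W]\le\delta\ll1$ for a continuous path $g_0$ with $\xi=0$. Then there is a $C^1$ path $p$ such that the parameters of $g_0^{-1}G$ are within $O(\delta)$ of $(0,1,0,0)$, $\|GW-g_0W\|_{\dot H^1}\lesssim\delta$, and $v=U-GW$ satisfies
\begin{equation}\label{orth}
\la\hat v,Z_k\ra=0,\qquad|\beta|+\sum_{k,l}|\la\cD_l\hat v,Z_k\ra|\le\eta
\end{equation}
with $\eta=C\delta$.
\end{lemma}

\begin{proof}
The map $p\mapsto(\la G_p^{-1}g_0^{-1}U-W,Z_k\ra)_k$ is $O(\delta)$-close in $C^1(\mathcal O)$ to the same map with $g_0^{-1}U$ replaced by $W$. The latter vanishes at $(0,1,0,0)$ and has invertible differential there. So there is a unique zero nearby, and the implicit function theorem shows that the resulting path is $C^1$. In setting (G), the bound in $\dot H^1$ uses $xW\in H^1$.
\end{proof}

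\subsection{Evolution around the ground states}
Define $m=(m_\theta,m_\lambda,m_y,m_\xi)$ by
\[
m_\theta=\lambda^2(\dot\theta+|\xi|^2-\xi\cdot\dot y),\qquad m_\lambda=\lambda\dot\lambda,\qquad m_y=\lambda(\dot y-2\xi),\qquad m_\xi=\lambda^3\dot\xi .
\]
Then $(\partial_t-i\Delta)Gf=\lambda^{-2}G(\partial_\tau-i\Delta+m\cdot\cD)f$ and $F(Gf)=\lambda^{-2}GF(f)$.

Let $u$ and $z$ solve \eqref{H}, where $z=0$ is allowed. The remainder $v=u-z-GW$ satisfies
\begin{equation}\label{eqv}
\begin{gathered}
\partial_tv=i\Delta v+iF'(GW)v+iR-\lambda^{-2}G(m\cdot Y),\\
R:=F(u)-F(z)-F(GW)-F'(GW)v .
\end{gathered}
\end{equation}
With $\hat R=\lambda^2G^{-1}R$, this reads
\begin{equation}\label{eqh}
\partial_\tau\hat v=-i\cL\hat v-m\cdot\cD(W+\hat v)+i\hat R .
\end{equation}
Let $\ell_k(f)=\la f,Z_k+\cL(iZ_k)\ra$. The test function here lies in $\la x\ra^{-9/4}L^2$. Differentiating the orthogonality conditions gives
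\begin{equation}\label{eqm}
m_k+\sum_lm_l\la\cD_l\hat v,Z_k\ra=\ell_k(\hat v)+\la i\hat R,Z_k\ra .
\end{equation}
For the boosts $\cL(iZ_k)=0$, so $\ell_k(\hat v)=0$. For small $\eta$, \eqref{orth} and \eqref{eqm} imply
\begin{equation}\label{mb}
\lambda^{-1}|m|\lesssim\|v\|_X+\|R\|_{X^\sharp}.
\end{equation}

\subsection{Spectrum and dispersion}

\begin{proposition}[No embedded eigenvalues]\label{spec}
Let $d\ge5$ and $\omega\in\R\setminus\{0\}$. If $h_1,h_2\in\dot H^1(\R^d)$ satisfy $L_+h_1=\omega h_2$ and $L_-h_2=\omega h_1$, then $h_1=h_2=0$.
\end{proposition}

This leads to a Strichartz estimate in which $\lambda$ may vary over an arbitrarily large range. The last term accounts for the unstable mode.

\begin{proposition}[Strichartz estimate]\label{lin}
There are $\eta,L>0$, depending only on $d$, with the following property. Suppose that \eqref{orth} and \eqref{eqv} hold on $I=[t_0,t_1]$, which corresponds to $\tau\in[0,\tau_1]$. Suppose also that $\int|m|\,d\tau\le\eta$ over every $\tau$-interval of length at most one. Then
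\[
\|v\|_{L^2(I;X)}\lesssim\|e^{i(t-t_0)\Delta}v(t_0)\|_{L^2(I;X)}+\|R\|_{L^2(I;X^\sharp)}+\|m_\xi\|_{L^1(d\tau)}+\|h\|_{L^2([(\tau_1-L)_+,\tau_1];\cH)} .
\]
\end{proposition}

\subsection{Evolution of the scale and the phase}
Proposition \ref{lin} and \eqref{mb} put $m$ only in $L^2(d\tau)$. The next proposition integrates $m_\theta$ and $m_\lambda$ nevertheless. Let $\partial_\tau\vartheta=m_\theta$, with $\vartheta=\theta$ in setting (E), and put
\[
\zeta=D\log\lambda+i\vartheta,\qquad\Gamma(f)=\|W\|_2^{-2}\int\big(DW\Re f-i\,\Lambda W\Im f\big).
\]
Then $\Gamma(i\cL f)=0$, $\Gamma(iW)=i$ and $\Gamma(m\cdot Y)=\partial_\tau\zeta$.

\begin{proposition}[Drift of the parameters]\label{drift}
Let $d\ge6$. Suppose that \eqref{orth} and \eqref{eqv} hold on $I=[t_0,t_1]$ with $\eta$ small, that $\|v\|_{L^\infty\dot H^1}\le M$, and that
\[
\|v\|_{L^2(I;X)}+\|R\|_{L^2(I;X^\sharp)}+\|m_\xi\|_{L^1(d\tau)}^{1/2}\le\epsilon\le1 .
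\]
Let $\lambda_-=\min_I\lambda$. If $d\ge7$, assume $\max_I\lambda\le4\lambda_-$ and put $B=\epsilon$. If $d=6$, put $B=\epsilon(1+\log_+(|I|/\lambda_-^2))^{1/2}$. Then $\mathsf e:=\lambda^{-2}\Gamma(i\hat R)$ satisfies
\begin{equation}\label{dr}
\sup_{t\in I}\Big|\zeta(t)-\zeta(t_0)-\int_{t_0}^t\mathsf e\Big|\lesssim_MB\big(1+B+\|\mathsf e\|_{L^1(I)}\big).
\end{equation}
\end{proposition}

\section{Proof of Proposition \ref{spec}}\label{s4}

We may assume that $\omega>0$ and that $h_1,h_2$ are real. The notation in this section is local to it.

\subsection{Reduction to a recurrence}
Identify $\R^d$ with the punctured sphere $S^d$ by stereographic projection. Let $\mathsf t=\frac{|x|^2-1}{|x|^2+1}$ be the height, and $Q=1-\mathsf t$. The map $h\mapsto h/W$ is an isomorphism from $\dot H^1(\R^d)$ onto $H^1(S^d)$.

Let $\phi$ be a spherical harmonic of degree $k$. Conformal covariance of the Laplacian and the Funk--Hecke formula \cite{FL} give $L_\pm(W\phi)=\kappa_k^\pm Q^2W\phi$, where
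\begin{equation}\label{kap}
\kappa_k^-=k(k+d-1),\qquad\kappa_k^+=\kappa_k^--\frac{d(d-2)}2\prod_{j=0}^{k-1}\frac{2+j}{d-2+j}.
\end{equation}
Thus $\kappa_0^+<0$ and $\kappa_0^-=\kappa_1^+=0$, and all other $\kappa_k^\pm$ are positive.

Fix a spherical harmonic $\mathsf Y$ of degree $l$ on $S^{d-1}$, and put $\nu=l+\frac{d-1}2$. Let $P_n$ be the orthonormal Gegenbauer polynomials for the weight $(1-\mathsf t^2)^{\nu-1/2}$. Then $(1-\mathsf t^2)^{l/2}P_n(\mathsf t)\mathsf Y$ is a harmonic of degree $n+l$ on $S^d$. Let $\phi_n$ and $\psi_n$ be the coefficients of $h_1/W$ and $h_2/W$ along these harmonics. We must show that they vanish. We know that
\begin{equation}\label{sys}
Q^2\kappa^+\phi=\omega\psi,\qquad Q^2\kappa^-\psi=\omega\phi,\qquad\sum n^2\phi_n^2<\infty .
\end{equation}
Here $\kappa^\pm$ multiplies the $n$th coefficient by $\kappa^\pm_{n+l}$, and
\[
(Qf)_n=f_n-a_nf_{n+1}-a_{n-1}f_{n-1},\qquad a_{-1}=0,\qquad 0<a_n=\tfrac12+O(n^{-1}).
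\]
The sequence $\pi_n=P_n(1)$ is positive and satisfies $Q\pi=0$ and $\pi_n^2=cn^{2\nu}(1+O(n^{-1}))$.

Set $f^0=\kappa^+\phi$, $f^1=-Qf^0$, $f^2=\kappa^-\psi$, $f^3=-Qf^2$, and
\[
x^j_n=f^j_n/\pi_n,\qquad w_n=a_n\pi_n\pi_{n+1},\qquad s^j_n=w_n(x^j_n-x^j_{n+1}),\qquad s^j_{-1}=0 .
\]
Then $\pi_n(Qf^j)_n=s^j_n-s^j_{n-1}$. So \eqref{sys} gives, for $j\in\Z/4\Z$,
\begin{equation}\label{rec}
s^j_{n-1}=s^j_n+\pi_n^2c^j_nx^{j+1}_n,\qquad x^j_n=x^j_{n+1}+s^j_n/w_n,
\end{equation}
where $c^0_n=c^2_n=1$, $c^1_n=\omega/\kappa^-_{n+l}$ and $c^3_n=\omega/\kappa^+_{n+l}$. We omit the first relation when its denominator vanishes. Put
\[
\mathbf v_n=(x^0_n,s^0_n,x^1_n,s^1_n,x^2_n,s^2_n,x^3_n,s^3_n),
\]
with entries indexed by $\Z/8\Z$.

\subsection{Sign changes}
Say that $\mathbf v\in\R^8$ \emph{alternates} if it has four entries, in cyclic order, that are $\ge0,\ \le0,\ \ge0,\ \le0$. A \emph{move} replaces one entry $\mathbf v^k$ by $\mathbf v^k+c\mathbf v^{k+1}$ with $c\ge0$.

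If a vector alternates after a move, it alternated before. Indeed, suppose that the changed entry is one of the four, say $\mathbf v^k+c\mathbf v^{k+1}\ge0$, and that $\mathbf v^k<0$. Then $\mathbf v^{k+1}>0$. So $k+1$ is not the next chosen index, and it can replace $k$.

We claim that $\mathbf v_n$ alternates for all $n\ge1$. By \eqref{rec}, $\mathbf v_{n-1}$ is obtained from $\mathbf v_n$ by moves whenever $n\ge1$ and $n+l\ge2$. So it suffices to examine the lowest degrees.

If $l\ge2$, four moves turn the entries $s^j_0$ of $\mathbf v_0$ into $s^j_{-1}=0$. A vector with four zeros alternates.

If $l=1$, this can be done for $j=0,1,2$, and $x^0_0=0$ is a fourth zero.

If $l=0$, then $x^0_1=x^2_0=0$, and five moves turn $\mathbf v_1$ into
\[
(0,\ s^0_0,\ x^1_0,\ s^1_0,\ 0,\ s^2_0,\ x^3_1,\ s^3_1).
\]
We may assume $s^0_0\ge0$. By \eqref{rec} and $c^3_0<0$,
\[
x^1_0=-\frac{s^0_0}{\pi_0^2}\le0,\qquad s^3_0=-\pi_0^2c^3_0\frac{s^0_0}{w_0}\ge0,\qquad x^3_1+\frac{s^2_0}{\pi_0^2}=x^3_1-x^3_0=-\frac{s^3_0}{w_0}\le0 .
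\]
So the entries $s^0_0,\ x^1_0,\ 0,\ \min(s^2_0,x^3_1)$ have the required signs. This proves the claim.

\subsection{Large degrees}
Write $\mathbf v^k_n=\rho_kn^{\sigma_k}\mathbf y^k_n$, where $\sigma_{k+4}=\sigma_k$ and
\[
(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=\big(\tfrac34-\nu,\ \tfrac14+\nu,\ -\tfrac14-\nu,\ -\tfrac34+\nu\big).
\]
We can choose $\rho_k>0$ so that all eight couplings in \eqref{rec} become $\varepsilon_n(1+O(n^{-1}))$, with $\varepsilon_n=\alpha n^{-1/2}$ and one constant $\alpha>0$. The vectors $\mathbf y_n$ alternate.

Let $(S\mathbf y)^k=\mathbf y^{k+1}$, and let $\mathsf E$ be the projection onto the odd entries. Solving \eqref{rec} forward gives
\[
\mathbf y_{n+1}=\big(e^{-\varepsilon_nS}+n^{-1}\mathsf C+O(n^{-3/2})\big)\mathbf y_n,\qquad\mathsf C=\alpha^2(\mathsf E-\tfrac12)S^2-\operatorname{diag}(\sigma_k).
\]

First we show that $\mathbf y_n\to0$. We have $|\phi_n|\simeq n^{-5/4}|\mathbf y^0_n|$, so $\sum n^{-1/2}|\mathbf y^0_n|^2<\infty$. On the other hand,
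\[
\sum_{n\le n'\le n+\sqrt n}(n')^{-1/2}|\mathbf y^0_{n'}|^2=\int_0^1|(e^{-\alpha tS}\mathbf y_n)^0|^2dt+o(|\mathbf y_n|^2).
\]
The integral is a positive definite form in $\mathbf y_n$, since the derivatives of $(e^{-\alpha tS}\mathbf y)^0$ at $t=0$ recover all entries of $\mathbf y$. Hence $\mathbf y_n\to0$.

Next we show that alternation prevents decay. The matrix $S$ is unitary, and its eigenvalues are the eighth roots of unity. In its eigenbasis $\mathsf C$ has zero diagonal, because $\mathsf E-\frac12$ and $\operatorname{diag}(\sigma_k)$ are diagonal and traceless in the standard basis. So $\mathsf C=\alpha[S,\mathsf A]$ for some matrix $\mathsf A$. The substitution $\mathbf y_n=(1+n^{-1/2}\mathsf A)\tilde{\mathbf y}_n$ yields
\[
\tilde{\mathbf y}_{n+1}=\big(e^{-\varepsilon_nS}+O(n^{-3/2})\big)\tilde{\mathbf y}_n .
\]
Let $\Pi$ be the spectral projection of $S$ onto the eigenvalues with nonpositive real part. The real vectors in $\ker\Pi$ are $\mathbf y^k=A_0+A_1\cos\frac{\pi k}4+A_2\sin\frac{\pi k}4$, the restrictions of affine functions to the vertices of a regular octagon. If such a vector alternates at four vertices, the affine function is both $\ge0$ and $\le0$ where the two diagonals cross. It then vanishes at the four vertices, and so identically.

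The alternating vectors form a closed cone, so $|\Pi\mathbf y_n|\gtrsim|\mathbf y_n|$. For large $n$ the same holds for $\tilde{\mathbf y}_n$, and therefore
\[
|\Pi\tilde{\mathbf y}_{n+1}|\ge|\Pi\tilde{\mathbf y}_n|-Cn^{-3/2}|\tilde{\mathbf y}_n|\ge(1-C'n^{-3/2})|\Pi\tilde{\mathbf y}_n| .
\]
Together with $\mathbf y_n\to0$, this forces $\mathbf y_n=0$ for large $n$.

If $n$ were the largest index with $(f^0_n,f^2_n)\ne0$, then \eqref{sys} would give $(\psi_{n+2},\phi_{n+2})\ne0$. This is impossible, as $\kappa^\pm_{n+2+l}>0$. Thus $f^0=f^2=0$, and $\phi=\psi=0$. \qed

\section{Proof of Proposition \ref{lin}}\label{s5}

Define $\cV h=iF'(W)h-\sum_k\ell_k(h)Y_k$, which is bounded from $\cH$ to $\cH^\sharp$. The dispersive estimate in $L^q$, $\frac1q=\frac12-\frac9{8d}$, shows that for $g,g'$ with scales $\lambda,\lambda'$,
\begin{equation}\label{disp}
\|g^{-1}e^{it\Delta}g'\|_{\cH^\sharp\to\cH}\lesssim\min\big(1,(\lambda\lambda'/|t|)^{9/8}\big).
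\end{equation}
For $t\ne0$, the operator $\la x\ra^{-5/4}e^{it\Delta}\la x\ra^{-5/4}$ is compact on $L^2$ and norm continuous in $t$. Indeed, truncating the weights gives Hilbert--Schmidt operators. So
\[
\mathsf k(t)=1_{t>0}\,e^{it\Delta}\cV
\]
is an integrable function with values in the compact operators on the real Hilbert space $\cH$.

\subsection{Frozen parameters}

\begin{lemma}\label{frozen}
The operator $1-\mathsf k*$ is invertible on $L^2(\R;\cH)$.
\end{lemma}

\begin{proof}
On the complexification of $\cH$, the Fourier transform $\hat{\mathsf k}(\omega)$ is compact, continuous in $\omega$, and tends to zero at infinity. By Plancherel's theorem and the Fredholm alternative, it suffices to show that
\[
h(t)=e^{i\omega t}h_++e^{-i\omega t}h_-,\qquad h_\pm\in\cH,\quad\omega\ge0,\qquad h=\mathsf k*h
\]
implies $h=0$.

Such an $h$ solves $\partial_th+i\cL h=-\sum\ell_k(h)Y_k$. Pairing with $Z_k$ gives $\partial_t\la h,Z_k\ra=-\la h,Z_k\ra$. As $h$ is bounded, $\la h,Z_k\ra=0$. So it is enough to prove that $h(t)\in\mathcal N:=\operatorname{span}\{Y_k\}$.

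\smallskip\noindent\textbf{Case 1: $\omega=0$.}
The form $\la\cL h,\cdot\ra$ vanishes on $\ker\cL$. Since $\la\Lambda W,W\ra$ and $\la x_jW,\partial_jW\ra$ are nonzero, $i\cL h$ is a combination of the $\partial_jW$, and is zero in setting (E). After subtracting an element of $\mathcal N$ we have $\cL h=0$. By \eqref{pot}, $-\Delta h=F'(W)h\in L^{2_*}$. The space $\cH$ contains no nonzero harmonic function, so $h\in\dot H^1$. Hence $h\in\ker\cL$, and so $h\in\mathcal N$.

\smallskip\noindent\textbf{Case 2: $\omega>0$.}
The operator $i\cL$ is nilpotent on $\mathcal N$. So there is an $\mathcal N$-valued function $n(t)$ of frequency $\omega$ with $\partial_tn+i\cL n=-\sum\ell_k(h)Y_k$. By \eqref{disp}, $n(t)=\int_{-\infty}^te^{i(t-s)\Delta}(\partial_sn-i\Delta n)\,ds$. After replacing $h$ by $h-n$, we therefore have
\[
h(t)=i\int_{-\infty}^te^{i(t-s)\Delta}F'(W)h(s)\,ds .
\]
Put $f_\pm=Vh_\pm+\cK(h_\pm+\overline{h_\mp})$, so that $\la x\ra^{7/4}f_\pm\in L^2$. The last identity says that
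\[
h_+=(-\Delta+\omega)^{-1}f_+,\qquad h_-=(-\Delta-\omega-i0)^{-1}f_- .
\]
By the symmetry of $V$ and $\cK$,
\[
\Im\int\overline{h_-}f_-=\Im\int\overline{h_-}\,\cK\overline{h_+}=\Im\int\overline{h_+}f_+=0 .
\]
Thus the Fourier transform of $f_-$ vanishes on the sphere of radius $\sqrt\omega$. Agmon's theorem \cite[Theorem 3.2]{Ag} states that in this situation $\la x\ra^sf_-\in L^2$, $s>\frac12$, implies $\la x\ra^{s-1}h_-\in L^2$. So $h_\pm\in H^2$. The functions $h_1=h_-+\overline{h_+}$ and $h_2=h_--\overline{h_+}$ solve the system in Proposition \ref{spec}, and hence vanish.
\end{proof}

\subsection{Moving parameters}
On $L^2([0,\tau_1];\cH)$ define
\[
\mathbf Kh(\tau)=\int_0^\tau g(\tau)^{-1}e^{i(t-t')\Delta}g(\tau')\cV h(\tau')\,d\tau',
\]
where primes indicate evaluation at $\tau'$. We claim that $\|\mathbf K-\mathsf k*\|\to0$ as $\eta\to0$, uniformly in the path and in $\tau_1$.

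Fix a large $L$. If $\eta L$ is small, then $\tau-\tau'\ge L$ implies $t-t'\ge\frac L2\max(\lambda,\lambda')^2$. For scalar functions $a=a(\tau)\ge0$ and $b=b(\tau')\ge0$,
\begin{align*}
\iint_{\tau-\tau'\ge L}\Big(\frac{\lambda\lambda'}{t-t'}\Big)^{9/8}ab\,d\tau\,d\tau'
&\le\iint_{\tau-\tau'\ge L}\Big(\lambda^{1/4}\frac{a^2}{\lambda^2}+(\lambda')^{1/4}\frac{b^2}{(\lambda')^2}\Big)\frac{dt\,dt'}{(t-t')^{9/8}}\\
&\lesssim L^{-1/8}\big(\|a\|_{L^2(d\tau)}^2+\|b\|_{L^2(d\tau)}^2\big).
\end{align*}
By \eqref{disp}, this part of $\mathbf K$ has norm $O(L^{-1/8})$, and so does the same part of $\mathsf k*$. The range $\tau-\tau'\le1/L$ contributes $O(1/L)$.

In the remaining range, the kernel of $\mathbf K$ is $g^{-1}g'\mathsf k(s)$ with $s=(t-t')/(\lambda')^2$. We have
\[
\partial_\tau\log\lambda=m_\lambda,\qquad\lambda^{-1}\partial_\tau y=m_y+2\beta,\qquad\partial_\tau\theta=m_\theta+\beta\cdot m_y+|\beta|^2 .
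\]
So as $\eta\to0$, $s-(\tau-\tau')\to0$ and $g^{-1}g'\to1$ strongly on $\cH$, uniformly in this range. Since $\mathsf k(s)$ is compact and norm continuous, the kernels converge in norm. This proves the claim.

\subsection{Conclusion}
By \eqref{orth}, \eqref{eqm} and dominated convergence,
\[
|m_k-\ell_k(h)|\le o_\eta(1)\|h\|_\cH+C\|\hat R\|_2,
\]
and $\ell_k(h)=o_\eta(1)\|h\|_\cH$ for the boosts. For the other indices, $e^{i\beta\cdot x}Y_k\to Y_k$ in $\cH^\sharp$ as $\beta\to0$; recall that $\beta=0$ unless $d\ge7$. Hence \eqref{eqv} takes the form
\begin{equation}\label{form}
\partial_tv-i\Delta v=\lambda^{-2}g(\cV h+f)+iR-\lambda^{-2}G(m_\xi\cdot ixW),
\end{equation}
with $\|f\|_{\cH^\sharp}\le o_\eta(1)\|h\|_\cH+C\lambda\|R\|_{X^\sharp}$. The last term has norm $O(\|m_\xi\|_{L^1(d\tau)})$ in $L^1\dot H^1$.

Let $A$ be the sum of the first three terms in the asserted bound. Duhamel's formula and \eqref{str} give
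\[
h=\mathbf Kh+h^0,\qquad\|h^0\|_{L^2\cH}\lesssim A+o_\eta(1)\|h\|_{L^2\cH}.
\]
Extend $h$ by zero. Then $(1-\mathsf k*)h$ vanishes for $\tau<0$, equals $h^0+(\mathbf K-\mathsf k*)h$ on $[0,\tau_1]$, and equals $-\mathsf k*h$ for $\tau>\tau_1$. Lemma \ref{frozen} gives
\[
\|h\|_{L^2\cH}\lesssim A+(o_\eta(1)+L^{-1/8})\|h\|_{L^2\cH}+\|h\|_{L^2([\tau_1-L,\tau_1];\cH)} .
\]
Take $L$ large and $\eta$ small to absorb the middle term. Applying \eqref{str} to \eqref{form} once more finishes the proof. \qed

\section{Proof of Proposition \ref{drift}}\label{s6}

\subsection{An integration lemma}

\begin{lemma}\label{ode}
Let $\zeta,\Phi\in C^1(I;\mathbb C)$ satisfy $|\Phi|\lesssim1$ and $|\Phi(t)-\Phi(t')|\lesssim|\zeta(t)-\zeta(t')|$. Suppose that
\[
\dot\zeta=\mathsf e-\Phi\sum_{j\in\Z}f_j,\qquad\dot B_j=f_j+e_j,\qquad 2^{-j}\|B_j\|_{L^2}+2^j\|f_j\|_{L^2}+\|e_j\|_{L^1}\le b_j,
\]
where the series converges in $L^1(I)$. Then \eqref{dr} holds with $B=\sum_jb_j\min(1,2^{-j}|I|^{1/2})$.
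\end{lemma}

\begin{proof}
Extend continuous functions on $I$ by constants, and put
\[
|q|_{1/2}=\sup_{s>0}s^{-1/2}\|q(\cdot+s)-q\|_{L^2(\R)},\qquad\Omega=|\Phi|_{1/2}<\infty .
\]
The terms $f_j$ with $4^j>|I|$ have total $L^1$ norm at most $B$.

For $4^j\le|I|$, let $\Phi_j(t)$ be the mean of $\Phi$ over $[t,t+4^j]$. Then $\|\Phi-\Phi_j\|_{L^2}\le2^j\Omega$, $\|\dot\Phi_j\|_{L^2}\le2^{-j}\Omega$ and $|\dot\Phi_j|\lesssim4^{-j}$. With $q_j=\Phi_jB_j$,
\[
\Phi f_j-\dot q_j=(\Phi-\Phi_j)f_j-\dot\Phi_jB_j-\Phi_je_j=O_{L^1}\big((1+\Omega)b_j\big).
\]
Also $\|q_j\|_{L^2(I)}\lesssim2^jb_j$ and $\dot q_j=O_{L^2}(2^{-j}b_j)+O_{L^1}(b_j)$. Working on intervals of length $4^j$ gives $\|q_j\|_\infty\lesssim b_j$. Treating $s\le4^j$ and $s>4^j$ separately gives $|q_j|_{1/2}\lesssim b_j$. We have obtained
\begin{equation}\label{split}
\zeta=\zeta_0+\int_{t_0}^t\mathsf e-\sum_{4^j\le|I|}q_j,\qquad\|\dot\zeta_0\|_{L^1}\lesssim(1+\Omega)B .
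\end{equation}

Let $\zeta_1=\zeta_0+\int_{t_0}^t\mathsf e$. Since $\Phi$ is bounded,
\[
|\Phi(t+s)-\Phi(t)|\lesssim|\zeta_1(t+s)-\zeta_1(t)|^{1/2}+\sum_j|q_j(t+s)-q_j(t)| .
\]
Moreover $\|\zeta_1(\cdot+s)-\zeta_1\|_{L^1}\le s\|\dot\zeta_1\|_{L^1}$. Therefore
\[
\Omega\lesssim\big((1+\Omega)B+\|\mathsf e\|_{L^1}\big)^{1/2}+B,
\]
and so $\Omega\lesssim1+B+\|\mathsf e\|_{L^1}$. Inserting this in \eqref{split} proves the lemma.
\end{proof}

\subsection{Dyadic shells}
By scaling we may assume $\lambda_-=1$. Put $c(t)=\|v\|_X+\|R\|_{X^\sharp}$, $G^\circ=G_{(\vartheta,\lambda,0,0)}$ and $w=G^\circ\hat v$. By \eqref{eqh},
\[
\partial_tw=i\Delta w+\mathcal G+\lambda^{-1}m_y\cdot\nabla w-i(\dot\xi\cdot x)w,\qquad\mathcal G=\lambda^{-2}G^\circ\big(iF'(W)\hat v+i\hat R-m\cdot Y\big).
\]
By \eqref{pot} and \eqref{mb}, $\||x|^{-2}w\|_2+\|\mathcal G\|_2\lesssim c$. Define
\[
\Phi=\lambda^{D-2}e^{-i\vartheta},\qquad\mathcal Tf=\frac{Dc_d}{\|W\|_2^2}\cdot\frac{|x|^2f+\lambda^2e^{2i\vartheta}\bar f}{(\lambda^2+|x|^2)^{d/2}} .
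\]
The function $\Phi$ satisfies the hypotheses of Lemma \ref{ode}, because either $D=2$ or $1\le\lambda\le4$. Since $\Lambda W=DW\frac{1-|x|^2}{1+|x|^2}$, we have $\Phi\int\mathcal T(G^\circ f)=\Gamma(f)$.

Let $\sum_j\psi_j=1$ be a smooth dyadic partition of unity, with $\psi_j$ supported in $A_j=\{|x|\simeq2^j\}$. Put
\[
B_j=\int\psi_j\mathcal Tw,\qquad f_j=\int\psi_j\mathcal T(i\Delta w+\mathcal G),\qquad c_j=\||x|^{-2}w\|_{L^2(A_j)}+\|\mathcal G\|_{L^2(A_j)} .
\]
Then $\sum c_j^2\lesssim c^2$. Let $\rho_j=2^{-j(d-6)/2}$ for $j\ge0$ and $\rho_j=4^j$ for $j<0$. Moving $\Delta$ onto the test function and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{sh}
2^{-j}|B_j|+2^j|f_j|\lesssim\rho_jc_j .
\end{equation}
Summing over $j$, and using $\Gamma(i\cL\hat v)=0$ and $\Gamma(m\cdot Y)=\lambda^2\dot\zeta$, we find
\[
\Phi\sum_jf_j=\mathsf e-\dot\zeta .
\]

The leading term of $\mathcal T$ at spatial infinity does not depend on time. Precisely, the coefficients of $\partial_t\mathcal T$ are $O(|m|(\lambda+|x|)^{-d})$. So $\partial_t\mathcal T$ and the term with $m_y$ contribute at most
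\begin{equation}\label{ej}
C\big(\min(2^j/\lambda,\lambda/2^j)+\rho_j1_{d\ge7}\big)c^2
\end{equation}
to $e_j=\dot B_j-f_j$. In setting (E) there is no other term, and
\begin{equation}\label{sume}
\sum_j\|e_j\|_{L^1}\lesssim_M\epsilon^2 .
\end{equation}

Now apply Lemma \ref{ode} with $b_j=C\rho_j\|c_j\|_{L^2}+\|e_j\|_{L^1}$. If $d\ge7$, then $\sum b_j\lesssim\epsilon$. If $d=6$, the Cauchy--Schwarz inequality in $j$ gives
\[
\sum_jb_j\min(1,2^{-j}|I|^{1/2})\lesssim\epsilon(1+\log_+|I|)^{1/2}.
\]
This proves the proposition in setting (E).

\subsection{Variable velocity}
In setting (G) we must also handle the term with $\dot\xi$, where $\|\dot\xi\|_{L^1}\le\epsilon^2$. For $j\le0$ it contributes $O(2^jM|\dot\xi|)$ to $e_j$, which is acceptable. For $j>0$ we modify $B_j$ so that \eqref{sh} and \eqref{sume} still hold.

Extend $\xi$ by constants, and let $\xi_j(t)$ be its mean over $[t,t+4^j]$. Put
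\[
\mathsf a_j(t)=2^j\int_I\frac{|\dot\xi(s)|\,ds}{(1+4^{-j}|t-s|)^2}.
\]
Then $2^j|\xi-\xi_j|+8^j|\dot\xi_j|+4^j|\dot{\mathsf a}_j|\lesssim\mathsf a_j$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Redefine
\[
B_j=\chi(\mathsf a_j)\int\psi_j\mathcal T\big(e^{i(\xi-\xi_j)\cdot x}w\big).
\]
In $\dot B_j$, the factor $\dot\xi$ is now replaced by $\dot\xi_j$. When $\mathsf a_j\le2$, the function $e^{i(\xi-\xi_j)\cdot x}-1$ and its derivatives $(2^j\nabla)^k$ are $O(\mathsf a_j)$ on $A_j$. So apart from terms bounded by \eqref{ej},
\[
|e_j|\lesssim\min(1,\mathsf a_j)2^{-j}\rho_jc_j\le\min(1,\mathsf a_j)8^{-j/2}c_j ,
\]
where we used $d\ge7$. By the Cauchy--Schwarz inequality, \eqref{sume} follows from
\begin{equation}\label{carl}
\sum_{j>0}8^{-j}\int\min(1,\mathsf a_j)^2dt\lesssim\|\dot\xi\|_{L^1}.
\end{equation}

To prove \eqref{carl}, let $\gamma(a)=\min(a,1/a)^{1/4}$. Then $\min(1,a)^2\le a\gamma(a)$, and
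\[
\gamma(\mathsf a_j(t))\le(1+4^{-j}|t-s|)^{1/2}\gamma(\mathsf a_j(s)).
\]
Inserting the definition of $\mathsf a_j(t)$ and integrating first in $t$, we bound the left side of \eqref{carl} by $C\int|\dot\xi(s)|\sum_j\gamma(\mathsf a_j(s))\,ds$. The inner sum is bounded because $\mathsf a_{j+1}\ge2\mathsf a_j$. \qed

\section{Proof of Theorem \ref{main}}\label{s7}

Write $\delta=\delta_*$ and $u_L=e^{it\Delta}\varphi$. Constants that depend on $\varphi$ are denoted by $C_\varphi$.

\smallskip\noindent\textbf{Step 1: Decomposition.}
Nearby points of $\cW$ have nearby parameters. So for $t$ near $T_+$, \eqref{hyp} gives a continuous path $g_0$ with $\|u-u_L-g_0W\|_{\dot H^1}\lesssim\delta$. By \eqref{lt},
\begin{equation}\label{esc}
T_+<\infty\quad\Longrightarrow\quad g_0(t)\text{ leaves every compact set of transformations as }t\to T_+ .
\end{equation}
If $T_+=\infty$, then $\|u_L(t)\|_{2^*}\to0$. In both cases $g_0^{-1}u_L\rightharpoonup0$.

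So Lemma \ref{dec} applies to $U=u$ on some interval $[t_0,T_+)$. We get $u=GW+v$, with \eqref{orth}, with \eqref{eqv} for $z=0$, and with $\|v-u_L\|_{\dot H^1}\lesssim\delta$.

\smallskip\noindent\textbf{Step 2: Space-time bound.}
The term $R$ is at least quadratic in $v$. Split $v=u_L+(v-u_L)$. In every term that contains $u_L$, place one such factor in $X$. Then \eqref{tri} gives
\begin{equation}\label{Rb}
\|R\|_{X^\sharp}\lesssim\delta\|v\|_X+C_\varphi\|u_L\|_X .
\end{equation}

Consider \eqref{eqm} for a boost index $k$, so that $\ell_k(\hat v)=0$. If $l$ is not a boost index, then $|\cD_l^*Z_k|\lesssim\la x\ra^{1-d}$, and so $|\la\cD_l\hat v,Z_k\ra|\lesssim\|h\|_X$. The terms with a boost index $l$ are absorbed by \eqref{orth}. We bound $\la i\hat R,Z_k\ra$ by \eqref{quad}, with the same splitting of $v$. The result is
\begin{equation}\label{xib}
\lambda^{-2}|m_\xi|\lesssim\|v\|_X^2+C_\varphi\|u_L\|_X^2 .
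\end{equation}

Increase $t_0$ so that $C_\varphi\|u_L\|_{L^2([t_0,T_+);X)}\le\delta$, with $C_\varphi\ge1$. Suppose that $\|v\|_{L^2([t_0,t_1];X)}\le\delta^{1/2}$. Then \eqref{mb}, \eqref{Rb} and \eqref{xib} give
\[
\|R\|_{L^2X^\sharp}+\|m_\xi\|_{L^1(d\tau)}\lesssim\delta,\qquad\|m\|_{L^2(d\tau)}\lesssim\delta^{1/2}.
\]
So Proposition \ref{lin} applies. Its first and last terms are $O(\delta)$ as well, because $v=u_L+O_{\dot H^1}(\delta)$. Hence $\|v\|_{L^2([t_0,t_1];X)}\lesssim\delta$. For $\delta$ small, depending only on $d$, continuity in $t_1$ gives this bound up to $T_+$.

The source terms in \eqref{form} therefore lie in $L^2X^\sharp+L^1\dot H^1$ on $[t_0,T_+)$. By \eqref{str}, $e^{-it\Delta}v(t)$ converges in $\dot H^1$. This is \eqref{res}.

\smallskip\noindent\textbf{Step 3: The parameters.}
By \eqref{mb}, $\dot\lambda$ and $\dot y-2\xi$ lie in $L^2([t_0,T_+))$. If $T_+=\infty$, this gives $\lambda=o(\sqrt t)$. If $T_+<\infty$, then $\lambda$ has a limit. In setting (E) the limit is zero by \eqref{esc}, and so $\lambda=o(\sqrt{T_+-t})$. This proves (a).

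Let $d\ge6$. By \eqref{quad}, $|\mathsf e|\le C_\varphi\|v\|_X^2$. By increasing $t_0$, we can make $\epsilon$ in Proposition \ref{drift} as small as we wish, uniformly in $t_1<T_+$.

Suppose $d=6$, and let $\mathsf o=\sup_I|\zeta-\zeta(t_0)|$. Since $\Re\zeta=\log\lambda^2$, \eqref{dr} gives
\[
\mathsf o\le C_\varphi\epsilon\Big(1+\log_+\frac{|I|}{\lambda_-^2}\Big)\le C_\varphi\epsilon\Big(1+\log_+\frac{|I|}{\lambda(t_0)^2}+\mathsf o\Big).
\]
For small $\epsilon$ the last term is absorbed. Thus $\lambda$ cannot tend to zero in finite time, and $T_+=\infty$. Since $\epsilon$ is arbitrary, $\zeta(t)=o(\log t)$. This proves (b).

Suppose $d\ge7$. As long as $\frac12\le\lambda/\lambda(t_0)\le2$, \eqref{dr} gives $|\zeta-\zeta(t_0)|\le C_\varphi\epsilon$. By continuity this holds up to $T_+$. Letting $t_0\to T_+$ shows that $\zeta$ converges. By \eqref{xib}, $\dot\xi\in L^1$, so $\xi$ converges. If $T_+$ were finite, $y$ would be bounded, contradicting \eqref{esc}. Finally, $\dot y-2\xi\in L^2$ gives $y/t\to2\xi_\infty$. This proves (c). \qed

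\section{Proof of Theorem \ref{blow}}\label{s8}

Here $d=5$ and all functions are radial, so $G=g$ and $\hat v=h$. We construct a solution in which a bubble emerges at $t=0$, and then reverse time.

We use the following facts from \cite{MWX,LLTX}, also stated in \cite[Section 2]{LLX}. There are $\mu>0$ and nonzero $\cY_\pm\in H^1$, with $\la x\ra^2\cY_\pm\in L^2$, such that $-i\cL\cY_\pm=\pm\mu\cY_\pm$. Put $a_\pm(h)=\la h,i\cY_\mp\ra$; these functionals vanish on the $Y_k$. The form $\la\cL h,h\ra$ is coercive on the radial $h$ that satisfy $a_\pm(h)=0$ and are $\dot H^1$-orthogonal to $\ker\cL$. It follows that
\begin{equation}\label{coer}
\la h,Z_k\ra=0\ \text{ for all }k\quad\Longrightarrow\quad\|h\|_{\dot H^1}^2\lesssim\la\cL h,h\ra+C(a_+^2+a_-^2).
\end{equation}

Let $\epsilon$ be small. Fix $\varphi\in C_c^\infty$ with $\varphi(0)=-i$ and $\|\varphi\|_{\dot H^1}\le\epsilon^2$. Let $z$ solve \eqref{H} with $z(0)=\varphi$. By the small data theory and persistence of regularity, $z$ is global, $\|z\|_{L^\infty\dot H^1}\lesssim\epsilon^2$, and $z$ is bounded in every $H^k$.

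Fix $\Upsilon\in H^1$ with $\la\Upsilon,Z_k\ra=0$ and $a_+(\Upsilon)=1$. For small $\lambda_0>0$ and $|a|\le\epsilon$, consider the solution with
\[
u(0)=G_{(0,\lambda_0)}(W+a\Upsilon)+\varphi .
\]
Apply Lemma \ref{dec} to $u-z$, and write $u=z+g(W+h)$ and $v=gh$.

\smallskip\noindent\textbf{Step 1: Choice of $a$.}
While $h$ is small, \eqref{eqh}, \eqref{eqm} and conservation of energy give
\[
|m|\lesssim\|h\|_{\dot H^1}+\epsilon^2,\qquad|\partial_\tau a_\pm\mp\mu a_\pm|\lesssim\|h\|_{\dot H^1}^2+\epsilon^2,\qquad\la\cL h,h\ra\lesssim\epsilon^2+\|h\|_{\dot H^1}^3 .
\]
By \eqref{coer} and continuity, $|a_-|+\|h\|_{\dot H^1}+|m|\lesssim\epsilon$ as long as $|a_+|\le\epsilon$. Moreover $a_+$ crosses the levels $\pm\epsilon$ transversally.

Consider the set of $a$ for which $a_+$ exits through $\epsilon$, and the set for which it exits through $-\epsilon$. They are disjoint, nonempty and open in $[-\epsilon,\epsilon]$. So some $a$ belongs to neither, and we fix it. The bounds above then hold on $[0,T_+)$. By \eqref{lt}, $\tau\to\infty$ as $t\to T_+$.

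\smallskip\noindent\textbf{Step 2: Size of the remainder.}
Let $\cE=F'(gW)z+F'(z)gW$ be the part of $R$ that does not contain $v$. By \eqref{tri},
\begin{equation}\label{RE}
\|R-\cE\|_{X^\sharp}\lesssim\|v\|_{\dot H^1}(\|v\|_X+\|z\|_X),
\end{equation}
and also $\|R-\cE\|_{X^\sharp}\lesssim\epsilon\|v\|_X$.

In $\R^5$, convolution with $|x|^{-4}$ is a multiple of $|\nabla|^{-1}$. We have $W,V\in L^2\cap L^\infty$ and $\nabla W,\nabla V\in L^{10/7}\cap L^\infty$. The H\"older and Hardy--Littlewood--Sobolev inequalities give
\[
\|F'(W)f\|_{X^\sharp}\lesssim\|f\|_\infty+\|\nabla f\|_5,\qquad\|F'(z)gW\|_{X^\sharp}\le C_\varphi\big(\|gW\|_2+\|\nabla gW\|_{10/7}\big)\le C_\varphi\lambda .
\]
Taking $f=g^{-1}z$, we get $\|\cE\|_{X^\sharp}\le C_\varphi\lambda^{1/2}$ for $\lambda\le1$. For $\lambda\ge1$ the same bound follows from \eqref{tri}.

Let $\Sigma(\tau)=\int_0^\tau\|h\|_X^2d\tau'$ and $\mathcal F(\tau)=a^2+C_\varphi\int_0^\tau\lambda^3d\tau'$. Proposition \ref{lin} gives $\Sigma\lesssim\mathcal F+1$. It also gives, with $C_0>1$ independent of $\epsilon$,
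\[
\Sigma(\tau+L)\le C_0\big(\mathcal F(\tau+L)+\Sigma(\tau+L)-\Sigma(\tau)\big).
\]
That is, $\Sigma(\tau)\le(1-C_0^{-1})\Sigma(\tau+L)+\mathcal F(\tau+L)$. We iterate this inequality. Since $|\partial_\tau\log\lambda|\lesssim\epsilon$, the resulting series converges for small $\epsilon$, and
\begin{equation}\label{Sig}
\Sigma(\tau)\lesssim\mathcal F(\tau)+C_\varphi\lambda(\tau)^3\lesssim a^2+C_\varphi\Big(\lambda_0^3+\int_0^\tau\lambda^3d\tau'\Big).
\end{equation}

By \eqref{eqh} and \eqref{mb}, $|\partial_\tau a_+-\mu a_+|\lesssim\epsilon\|h\|_X+C_\varphi\lambda^{3/2}$. As $a_+$ is bounded, \eqref{Sig} yields
\[
|a|\lesssim\int_0^\infty e^{-\mu\tau}\big(\epsilon\|h\|_X+C_\varphi\lambda^{3/2}\big)d\tau\lesssim\epsilon|a|+C_\varphi\lambda_0^{3/2}.
\]
Hence $|a|\le C_\varphi\lambda_0^{3/2}$. From now on $\epsilon$ and $\varphi$ are fixed, and constants may depend on them, but not on $\lambda_0$.

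Put $s=\lambda_0^{1/2}+t$, and consider $s\le1$. By \eqref{Sig} and \eqref{mb}, $\int_0^t\dot\lambda^2dt'\lesssim\lambda_0^3+\int_0^t\lambda\,dt'$. The Cauchy--Schwarz inequality then gives $\sup_{[0,t]}\lambda\lesssim s^2$. With \eqref{str}, we obtain
\begin{equation}\label{up}
\lambda(t)\lesssim s^2,\qquad\|v(t)\|_{\dot H^1}+\|v\|_{L^2([0,t];X)}\lesssim s^{3/2}.
\end{equation}

\smallskip\noindent\textbf{Step 3: Lower bound for the scale.}
Let $\kappa_0=\|W\|_2^{-2}\int VW>0$. We have $F'(W)\Lambda W=-\Delta\Lambda W$, whose integral is $-D\int VW$. Hence
\[
\Gamma(iF'(W)A)=iD\kappa_0A\qquad\text{for every constant }A\in\mathbb C .
\]
The function $\lambda^{-3/2}e^{i\theta}g^{-1}z=z(t,\lambda x)$ is bounded, and tends to $-i$ locally uniformly as $s\to0$.

Let $\chi_r$ be a smooth cutoff to $|x|\lesssim r$, and put $b=\Gamma(\chi_rh)$. Since $\chi_rY_k\to Y_k$ in $\cH^\sharp$, we have $\Gamma(\chi_ri\cL h)=o(1)\|h\|_X$ as $r\to\infty$. Given $\gamma>0$, take $r$ large and then $s_0$ small. For $s\le s_0$, \eqref{eqh}, \eqref{mb}, \eqref{RE} and \eqref{up} give $|b|\le\gamma$ and
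\[
\partial_\tau(\zeta+b)=D\kappa_0\lambda^{3/2}e^{-i\theta}+\mathsf r,\qquad|\mathsf r|\le\gamma\big(\|h\|_X+\lambda^{3/2}\big)+C_r\lambda s^{3/2}.
\]
By \eqref{up}, $\int_0^t\lambda^{-1}|\mathsf r|\,dt'\lesssim\gamma s^2$.

Let $\Xi=\lambda e^{\Re b/D}\cos(\theta+\Im b)$. Then
\[
\dot\Xi=\kappa_0\lambda^{1/2}\big(\cos^2\theta+D\sin^2\theta+O(\gamma)\big)+O(\lambda^{-1}|\mathsf r|).
\]
Since $\theta(0)=0$, integration gives
\[
2\lambda(t)\ge\Xi(t)\ge\frac{\lambda_0}2+\frac{\kappa_0}2\int_0^t\lambda^{1/2}dt'-C\gamma s^2 .
\]
Let $c=\min(\frac12,\frac{\kappa_0}{16},\frac2{\kappa_0})$, and choose $\gamma$ small with $C\gamma\le c^2$. If $\lambda\ge c^2s^2$ on $[0,t]$, the last display gives $2\lambda(t)\ge3c^2s^2$. So $\lambda\simeq s^2$ for $s\le s_0$, by continuity. In particular $\tau$ stays bounded there. Hence $T_+>T:=s_0/2$ for all small $\lambda_0$.

\smallskip\noindent\textbf{Step 4: Passage to the limit.}
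Let $\lambda_0\to0$ along a sequence. The functions $\lambda$ and $e^{i\theta}$ are equicontinuous on compact subsets of $(0,T]$. The solutions are bounded in $L^\infty H^1$ and uniformly Lipschitz in $\dot H^{-1}$. So along a subsequence the parameters converge, and the solutions converge weakly in $H^1$ at each time.

The map $F$ is weakly continuous from $\dot H^1$ to $\dot H^{-1}$, so the limit $u$ solves \eqref{H} on $(0,T]$. By \eqref{up} it lies in $L^2_{\rm loc}X$. By \eqref{tri} and \eqref{str} it is therefore a strong solution. It satisfies
\[
\|u(t)-g(t)W-z(t)\|_{\dot H^1}\lesssim t^{3/2},\qquad\lambda(t)\simeq t^2 .
\]
Letting $t\to0$ gives $E(u)=E(W)+E(\varphi)$. After decreasing $T$, the solution $\overline{u(T-t)}$ has all the stated properties, with $u^*=\bar\varphi$. \qed

\section{Proof of Theorem \ref{two}}\label{s9}

We work in setting (E) with $z=W$, and drop the index $n$. Apply Lemma \ref{dec} to $u-z$. This changes $\theta$ and $\log\lambda$ by $o(1)$, and $\|v\|_{L^\infty\dot H^1}=o(1)$.

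Define $\cE$ as in Section \ref{s8}, so that \eqref{RE} holds. We estimate $\cE$ by the proof of \eqref{tri}, with a factor $z$ placed in $X$. There is room to lower the exponent of a factor $gW$ slightly, and to raise that of $z$. This gains a positive power of $\lambda$, so $\|\cE\|_{X^\sharp}=o(1)$. By \eqref{eqm}, $m=o(1)$ uniformly. Proposition \ref{lin} now gives
\[
\|v\|_{L^2([0,1];X)}+\|R\|_{L^2([0,1];X^\sharp)}=o(1).
\]

It remains to compute $\mathsf e$. By \eqref{quad}, $R-\cE$ contributes $O(\|v\|_X^2+\|v\|_X\|z\|_X)$, which is $o(1)$ in $L^1$. With $\hat z=e^{-i\theta}\lambda^DW(\lambda x)$,
\[
\lambda^2g^{-1}\cE=\lambda^2V(\lambda x)W+F'(W)\hat z+2\big(|x|^{-4}*\Re(W\hat z)\big)\hat z .
\]
We apply $\Gamma(i\,\cdot)$ to each term. The first gives $i\lambda^2(V(0)+o(1))$. The second gives $O(\|\hat z\|_\infty)=O(\lambda^D)$, and $D>2$. The third gives $O(\|W\|_{2_*}^2\|\hat z\|_{2d/(d-6)}^2)=O(\lambda^4)$. Thus $\mathsf e\to iV(0)=id(d-2)$ in $L^1([0,1])$.

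Proposition \ref{drift} gives $\zeta(t)-\zeta(0)=id(d-2)t+o(1)$ as long as $\frac12\le\lambda/\lambda(0)\le2$. The real part of this identity shows that the restriction holds on all of $[0,1]$. \qed

\end{document}
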